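\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ft}{\mathfrak{t}}
\DeclareMathOperator{\sign}{sign}
\newcommand{\hexa}[6]{%
 \draw[very thick] (#1)--(#2)--(#3)--(#4)--(#5)--(#6)--cycle;
 \draw (#1)--(#3)--(#5)--cycle;
 \draw (#2)--(#4)--(#6)--cycle;
 \fill (#1) circle (4pt) (#2) circle (4pt) (#3) circle (4pt)
       (#4) circle (4pt) (#5) circle (4pt) (#6) circle (4pt);
 \draw (0,0) circle (3pt);}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}
\numberwithin{figure}{section}
\numberwithin{table}{section}

\begin{document}

\title[Hamiltonian $T^2$-actions with six fixed points]
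{On Hamiltonian $T^2$-actions with six fixed points in dimension eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Godinho, Lindsay and Sabatini proved, with the help of a computer search, that a
closed symplectic $8$-manifold carrying a Hamiltonian $T^2$-action with six fixed
points has the isotropy data, (equivariant) cohomology ring and (equivariant) Chern
classes of one of three Fano fourfolds. We give a short proof of this theorem by
hand. A localization identity shows that the action is described by the graph of an
octahedron, and the first Chern class then leaves three possibilities for the degrees
of its edges.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Hirzebruch asked for a classification of the compactifications of $\C^n$ whose second
Betti number is one \cite[Problem 27]{Hi}. Many compactifications come from algebraic
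torus actions with finitely many fixed points. This led Godinho, Lindsay and Sabatini
\cite{GLS} to a symplectic version of the problem: describe the closed symplectic
manifolds $(M,\omega)$ with $b_2(M)=1$ that carry a Hamiltonian torus action with
isolated fixed points.

In dimension $2n$ such an action has at least $n+1$ fixed points. Circle actions
attaining this bound are understood in dimension $6$ by work of Tolman \cite{T}, and
in dimension $8$ by work of Godinho--Sabatini \cite{GS} and Jang--Tolman \cite{JT}.
The results for $n+2$ fixed points involve the \textbf{index} $k_0$, the largest
integer dividing $c_1$ in $H^2(M;\Z)$. For circle actions with $k_0=n$, Hattori
\cite{Ha} (in the almost complex setting, under further hypotheses) and H.~Li
\cite{HL} showed that the weights are those of a quadric.

In dimension $8$ other indices occur. The Fano--Mukai fourfold $V$ of genus $10$, the
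quintic del Pezzo fourfold $W$ and the quadric $Q=Gr(2,4)$ have index $2$, $3$ and
$4$, and each has a torus action with six fixed points (see
Section~\ref{sec:examples}). The main theorem of \cite{GLS} says that no other
\textbf{isotropy data}, that is, no other multisets of weights at the fixed points,
can arise from a $2$-torus.

\subsection{Main results}

The purpose of this paper is to give a simple proof of that theorem. As in the proof
in \cite{GLS}, the action is understood to be effective; a finite kernel can always be
divided out.

\begin{maintheorem}[Godinho--Lindsay--Sabatini]
Suppose that a $2$-dimensional torus $T$ acts effectively and in a Hamiltonian way on
a closed symplectic $8$-manifold $(M,\omega)$, with exactly six fixed points. Then
$k_0\in\{2,3,4\}$. After a suitable identification of the tori, $M$ has the same
isotropy data, the same equivariant and ordinary integral cohomology rings, and the
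same equivariant and ordinary Chern classes as
\begin{itemize}
\item $V$ with its $2$-torus action, when $k_0=2$;
\item $W$ with its $2$-torus action, when $k_0=3$;
\item $Q$ with the action of a subtorus of its $3$-torus, when $k_0=4$.
\end{itemize}
\end{maintheorem}

We deduce it from a uniform description of the three cases. Under the hypotheses above
$H^2(M;\Z)\simeq\Z$. We rescale $\omega$ so that $[\omega]$ is a generator, and put
$d:=\int_M\omega^4>0$.

\begin{theorem}\label{thm:weights}
Let $M$ be as in the Main Theorem. One can translate the moment map $\psi$ and label
the fixed points $q_i$, $i\in\Z_6$, so that, with $P_i:=\psi(q_i)$, the weights at
$q_i$ are
\begin{equation}\label{eq:weights}
P_{i+1}-P_i,\qquad P_{i-1}-P_i,\qquad
\frac{P_{i+2}-P_i}{a_{i+1}},\qquad \frac{P_{i-2}-P_i}{a_{i-1}}.
\end{equation}
Here $P_i=a_{i-1}a_{i+1}U_i$, where the vectors $U_i$ span $\ft^*$ and satisfy
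$U_{i+3}=-U_i$, and one of the rows of Table~\ref{tab:cases} holds.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|}
\hline
$k_0$ & $(a_0,\ldots,a_5)$ & $d$ & further relation\\
\hline\hline
$2$ & $(3,3,3,3,3,3)$ & $18$ & $U_0+U_2+U_4=0$\\
\hline
$3$ & $(1,1,2,3,2,1)$ & $5$ & $U_0+U_2+U_4=0$\\
\hline
$4$ & $(1,1,1,1,1,1)$ & $2$ & none\\
\hline
\end{tabular}
\medskip
\caption{The three solutions.}\label{tab:cases}
\end{table}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
\hexa{-1,-2}{1,-1}{2,1}{1,2}{-1,1}{-2,-1}
\begin{scope}[shift={(6.5,1.2)}]
\hexa{0,0.8}{-1.4,0.8}{-2.1,-1.2}{0,-3.2}{2.1,-1.2}{1.4,0.8}
\end{scope}
\begin{scope}[shift={(13,0)}]
\hexa{0,-2}{2,-0.5}{1.2,1.5}{0,2}{-2,0.5}{-1.2,-1.5}
\end{scope}
\end{tikzpicture}
\caption{The hexagon $P_0\cdots P_5$, its short diagonals and the origin, for
$k_0=2,3,4$. For $k_0=4$ the hexagon may also be non-convex or degenerate.}
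\end{figure}

The proof in \cite{GLS} first constructs a positive multigraph, using Tolman's
classification in dimension $6$. A program based on the algorithm of \cite{GS} then
runs through the possible multigraphs and the partitions of $c_1c_3[M]=48$ into twelve
parts, aided for $k_0=3$ by a list of admissible Chern numbers. The surviving families
of weights are matched with the examples one at a time.

The proof below needs no computer, no relations among Chern numbers and no
classification in lower dimensions. It uses the localization formula, Kirwan's basis
and the rigidity of the Todd genus, all stated in Section~\ref{sec:prelim}. Several of
its steps are known, and are reproved here. The ordering of the fixed points in
Lemma~\ref{lem:order} comes from \cite[Lemma 3.1]{T} and appears in \cite{HL,GLS}.
Multigraphs are used as in \cite{GS,GLS}, and we construct ours by an argument of
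Kosniowski \cite{Ko} and Jang--Tolman \cite{JT}. The classes in
Proposition~\ref{prop:cohomology} are the canonical classes of Goldin--Tolman
\cite{GT}. Multiplying equivariant extensions of $[\omega]$ that vanish at chosen
fixed points is also a familiar device \cite{T,HL}.

What we add is the use of a product of \emph{five} such classes, one more than the
dimension calls for. Its integral gives an identity between two products of linear
forms (Lemma~\ref{lem:centre}), from which unique factorization recovers the
directions of the weights. This leads to \eqref{eq:weights}, and
Table~\ref{tab:cases} follows by linear algebra. Since unique factorization gives
nothing in one variable, the method leaves the following question open.

\begin{question}
Does every Hamiltonian circle action with six fixed points on a closed symplectic
$8$-manifold have the isotropy data of a circle action on $V$, $W$ or $Q$?
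\end{question}

\section{Preliminaries}\label{sec:prelim}

In this section $(X,\omega)$ is a closed, connected symplectic manifold of dimension
$2n$ with a Hamiltonian action of a torus $T$ whose fixed point set $X^T$ is finite.
We write $\psi\colon X\to\ft^*$ for the moment map and $\ell^*\subset\ft^*$ for the
weight lattice. Signs are chosen so that, near a fixed point $p$ with weights
$w_1,\ldots,w_n$, we have $\psi=\psi(p)+\pi\sum_j|z_j|^2w_j$ in suitable coordinates.

\subsection{Equivariant cohomology and localization}

We identify $R:=H^*(BT;\Z)$ with the symmetric algebra of $\ell^*$, and write
$\alpha(p)$ for the restriction of an equivariant class $\alpha$ to $p\in X^T$. The
class $u:=[\omega-\psi]\in H^2_T(X;\R)$ extends $[\omega]$ and has $u(p)=-\psi(p)$.
The equivariant Chern class $c_j^T$ restricts at $p$ to the $j$-th elementary
symmetric polynomial in the weights.

Integration over $X$ is $R$-linear, lowers degrees by $2n$, and agrees with ordinary
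integration in degree $2n$. If $\Lambda_p$ is the product of the weights at $p$, the
\textbf{localization formula} \cite{AB,BV} reads
\begin{equation}\label{eq:ABBV}
\int_X\alpha=\sum_{p\in X^T}\frac{\alpha(p)}{\Lambda_p}
\qquad\text{for all }\alpha\in H_T^*(X;\R).
\end{equation}
When $T=S^1$, the weights $w_{p,j}$ at $p$ are integers, and the \textbf{rigidity of
the Todd genus} (see \cite{PL} or \cite[Theorem 2.1]{JT}) says that the rational
function
\begin{equation}\label{eq:todd}
\sum_{p\in X^T}\ \prod_{j=1}^n\frac1{1-t^{w_{p,j}}}
\end{equation}
does not depend on $t$.

\subsection{Hamiltonian actions and Kirwan classes}

A vector $\xi\in\ft$ is \emph{generic} if no weight vanishes on it. We then call a
weight positive or negative according to its sign on $\xi$, and write $\lambda_p$ for
the number and $\Lambda_p^-$ for the product of the negative weights at $p$. The
function $\varphi:=\langle\psi,\xi\rangle$ is a Morse function with critical set
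$X^T$, and its Morse index at $p$ is $2\lambda_p$. Hence $H^{2j}(X;\Z)$ is free, of
rank equal to the number of fixed points with $\lambda_p=j$. As $[\omega]^j\neq0$ for
$0\le j\le n$, there are at least $n+1$ fixed points.

\begin{proposition}[Kirwan \cite{Ki}; see also {\cite[Section 2]{GT}}]
\label{prop:kirwan}
Fix a generic $\xi$. Each $p\in X^T$ has a \textbf{Kirwan class}, that is, a class
$\gamma_p\in H_T^{2\lambda_p}(X;\Z)$ with $\gamma_p(p)=\Lambda_p^-$ which vanishes at
all other fixed points $q$ with $\varphi(q)\le\varphi(p)$. Any choice of Kirwan classes
is an $R$-basis of $H_T^*(X;\Z)$ and restricts to a $\Z$-basis of $H^*(X;\Z)$.
\end{proposition}

In particular, restriction to $X^T$ embeds $H_T^*(X;\Z)$ in $\bigoplus_{p}R$, and
$H^*(X;\Z)$ is the quotient of $H_T^*(X;\Z)$ by the ideal generated by $\ell^*$.

If the action is effective, the weights at any fixed point generate $\ell^*$, because
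their common kernel acts trivially. Moreover $\psi(X^T)$ lies in no affine hyperplane,
because otherwise a nonzero $\xi$ would give a constant component of $\psi$.

\subsection{Isotropy submanifolds}

For $0\neq w\in\ell^*$, let $H_w\subset T$ be the kernel of the character $w$, and let
$X^w$ be its fixed point set. A component $N$ of $X^w$ is a closed symplectic
submanifold with a Hamiltonian action of the circle $T/H_w$, and $\psi(N)$ lies on a
line parallel to $w$. The weights of $N$ at $p\in N^T$ are those weights of $X$ that
belong to $\Z w$. The $H_w$-representation $T_xX$ is the same for all $x\in N$.

\section{The moment map images of the fixed points}

From now on $M$ is as in the Main Theorem. It is connected, since each component
contains at least five fixed points. Its even Betti numbers are positive, symmetric and
add up to $6$, so they are $1,1,2,1,1$. As in the introduction, we rescale $\omega$ so
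that $[\omega]$ generates $H^2(M;\Z)$. For $q\in M^T$ put
\[
h_q:=u+\psi(q),\qquad\text{so that}\qquad h_q(p)=\psi(q)-\psi(p).
\]
This is the unique equivariant extension of $[\omega]$ that vanishes at $q$. It is
integral, being equal to $\eta-\eta(q)$ for any integral extension $\eta$.

\begin{lemma}\label{lem:order}
For every generic $\xi$, the fixed points can be named $p_0,p_1,p_2,p_2',p_3,p_4$, the
subscript being the number of negative weights, so that
\[
\varphi(p_0)<\varphi(p_1)<\varphi(p_2)\le\varphi(p_2')<\varphi(p_3)<\varphi(p_4).
\]
The negative weight at $p_1$ is $\psi(p_0)-\psi(p_1)$, and the positive weight at
$p_3$ is $\psi(p_4)-\psi(p_3)$.
\end{lemma}

\begin{proof}
Given $p\in M^T$, suppose that $m$ fixed points $q$ satisfy $\varphi(q)<\varphi(p)$.
The product of the corresponding classes $h_q$ vanishes at these points and not at $p$.
Expand it in Kirwan classes. By induction on $\varphi(q)$, the coefficients of these
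$m$ classes $\gamma_q$ vanish, so its value at $p$ is a nonzero multiple of
$\Lambda_p^-$. Therefore $\lambda_p\le m$.

It follows that, in any list of the fixed points with $\varphi$ non-decreasing, the
first two have $\lambda=0,1$. Using $-\xi$, the last two have $\lambda=3,4$. As this
holds for every such list, only the middle two values of $\varphi$ can coincide.

The classes $\gamma_{p_1}$ and $h_{p_0}$ vanish at $p_0$ and restrict to generators of
$H^2(M;\Z)$, so $\gamma_{p_1}=\pm h_{p_0}$. Their values at $p_1$ are both negative on
$\xi$, so the sign is $+$ and $\Lambda_{p_1}^-=\psi(p_0)-\psi(p_1)$. The claim for
$p_3$ follows by using $-\xi$.
\end{proof}

The next identity is the basis of the whole argument.

\begin{lemma}\label{lem:centre}
The moment map can be translated so that, for all $p\in M^T$,
\begin{equation}\label{eq:centre}
\prod_{q\in M^T\setminus\{p\}}\bigl(\psi(q)-\psi(p)\bigr)=-d\,\psi(p)\,\Lambda_p .
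\end{equation}
\end{lemma}

\begin{proof}
The class $\prod_{q\ne p}h_q$ vanishes at every fixed point other than $p$. Since
$\int_Mu^j=0$ for $j<4$ and $\int_Mu^4=d$, formula \eqref{eq:ABBV} gives
\[
\frac1{\Lambda_p}\prod_{q\ne p}\bigl(\psi(q)-\psi(p)\bigr)
=\int_Mu^5+d\sum_{q\ne p}\psi(q)=d\,\bigl(o-\psi(p)\bigr),
\]
where $o:=\frac1d\int_Mu^5+\sum_{q\in M^T}\psi(q)\in\ft^*$ does not depend on $p$. Now
replace $\psi$ by $\psi-o$.
\end{proof}

We keep this normalization for the rest of the paper. We say that a fixed point
\emph{lies on} a subset of the plane $\ft^*$ if its image under $\psi$ does, and write
$n(L)$ for the number of fixed points on an affine line $L$.

\begin{lemma}\label{lem:lines}
Let $L\subset\ft^*$ be an affine line.
\begin{enumerate}
\item The origin carries either no fixed point or exactly two. Opposite open rays from
the origin carry equally many fixed points.
\item If $0\in L$ then $n(L)\in\{0,2,4\}$. If $0\notin L$ then $n(L)\le3$.
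\item Let $p$ be a fixed point on $L$ with $\psi(p)\ne0$. The number of weights at $p$
parallel to $L$ is $n(L)-2$ if $0\in L$, and $n(L)-1$ if $0\notin L$. In particular, it
is at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi$ be generic, and evaluate \eqref{eq:centre} on $\xi$ for $p=p_2$. We have
$\Lambda_{p_2}(\xi)>0$, and the four factors with $q=p_0,p_1,p_3,p_4$ have positive
product. So $\varphi(p_2)$ has the sign of $\varphi(p_2)-\varphi(p_2')$. The same holds
with $p_2$ and $p_2'$ exchanged. Thus
\begin{equation}\label{eq:halving}
\varphi(p_2)<0<\varphi(p_2')\qquad\text{or}\qquad\varphi(p_2)=0=\varphi(p_2').
\end{equation}
Choosing $\xi$ on which no nonzero $\psi(p)$ vanishes gives the first claim of (1).
Next, \eqref{eq:halving} shows that $\sum_p\sign\langle\psi(p),\xi\rangle=0$ for all
generic $\xi$. When $\xi$ crosses the annihilator of a line through the origin, this
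sum changes by twice the difference between the numbers of fixed points on the two rays
of the line. This proves (1).

If $0\in L$, then $n(L)$ is even by (1), and $n(L)\ne6$ because the action is
effective. If $0\notin L$, some generic $\varphi$ is positive at all fixed points on
$L$, so $n(L)\le3$ by \eqref{eq:halving}. This proves (2).

In (3), both sides of \eqref{eq:centre} are nonzero products of linear forms. By unique
factorization they have equally many factors parallel to $L$. On the left there are
$n(L)-1$. On the right, $\psi(p)$ is parallel to $L$ exactly when $0\in L$.
\end{proof}

\section{The multigraph describing the action}

\subsection{Existence of a positive multigraph}

\begin{lemma}\label{lem:graph}
No three weights at a fixed point are parallel. Moreover, there is a multigraph
$\Gamma$ without loops, with vertex set $M^T$ and a positive integer $\deg e$ for each
edge $e$, such that the weights at any $p\in M^T$, counted with multiplicity, are
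\[
\frac{\psi(q)-\psi(p)}{\deg e},
\]
where $e$ runs over the edges at $p$ and $q$ is the other endpoint of $e$.
\end{lemma}

\begin{proof}
Let $0\ne w\in\ell^*$, and let $N$ be a component of $M^w$ of positive dimension. The
minimum and the maximum of the moment map of $T/H_w$ on $N$ have different images under
$\psi$, so one of these is nonzero. By Lemma~\ref{lem:lines}(3), $\dim N\le4$. Taking
$w$ primitive gives the first claim.

For $p,q\in N^T$, the integral class $h_q$ has the same restriction to
$H^2(BH_w;\Z)=\ell^*/\Z w$ at $p$ and at $q$, since $N$ is connected. Hence
$\psi(q)-\psi(p)\in\Z w$.

Identify $T/H_w$ with $S^1$ by means of $w$, so that the weights $\pm w$ become $\pm1$.
We claim that the occurrences of $1$ in $N$ can be paired with those of $-1$ so that,
in each pair, the moment map is strictly smaller at the point with weight $1$. This is
clear if $\dim N=2$, when $N$ is a rotating sphere. If $\dim N=4$, call the fixed
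points other than the minimum and the maximum \emph{saddles}, and expand
\eqref{eq:todd} for $N$ at $t=0$. The minimum contributes $1+mt+O(t^2)$, where $m$ is
the multiplicity of the weight $1$ there. A saddle with negative weight $-a$
contributes $-t^a+O(t^{a+1})$, and the maximum contributes $O(t^2)$. So the weights $1$
at the minimum can be paired with the weights $-1$ at the saddles. Reversing the
action, the weights $1$ at the saddles can be paired with the weights $-1$ at the
maximum. This proves the claim.

If $w$ at $p$ is paired with $-w$ at $q$, then $\psi(q)-\psi(p)$ is a positive integer
times $w$. Join $p$ and $q$ by an edge with this integer as its degree. Doing so for
every pair $\pm w$ and every $N$ uses each weight exactly once.
\end{proof}

By Lemma~\ref{lem:order}, the two lowest fixed points for any generic $\xi$ are joined
by an edge of degree $1$.

\subsection{The multigraph is an octahedron}

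\begin{proposition}\label{prop:octahedron}
The fixed points can be labeled $q_i$, $i\in\Z_6$, so that $q_i$ is joined by exactly
one edge to each of $q_{i\pm1}$ and $q_{i\pm2}$, and the edges $q_iq_{i+1}$ have degree
$1$.
\end{proposition}

\begin{proof}
$\bullet$ \emph{Suppose that no line through the origin carries four fixed points.} By
Lemma~\ref{lem:lines}(1) and (2), no fixed point lies at the origin, and there are
three lines through the origin with one fixed point on each of their six rays. Label
the fixed points in the cyclic order of these rays.

Let $L$ be the line through two fixed points $q_i$ and $q_j$. An edge starting on $L$
ends on $L$ exactly when its weight is parallel to $L$, so Lemma~\ref{lem:lines}(3)
counts such edges. If $j=i+3$, there are none. Otherwise $0\notin L$, so $n(L)$ is $2$
or $3$, and each fixed point on $L$ meets $n(L)-1$ such edges. They therefore form a
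single edge or a triangle, and in both cases exactly one of them joins $q_i$ to $q_j$.

Finally, $q_i$ and $q_{i+1}$ are the only fixed points on one side of the line through
$q_{i+2}$ and $q_{i+5}$. They are thus the two lowest fixed points for some generic
$\xi$, and their edge has degree $1$.

\smallskip
$\bullet$ \emph{Suppose that a line $L$ through the origin carries four fixed points.}
The other two lie on opposite rays of a second line $L'$ through the origin. Let
$\xi_0\ne0$ annihilate $L$, and name the fixed points as in Lemma~\ref{lem:order} for a
generic $\xi$ close to $\xi_0$. Then $p_1,p_2,p_2',p_3$ lie on $L$.

Each of these four points has exactly two weights parallel to $L$. Away from the origin
this is Lemma~\ref{lem:lines}(3). At the origin it follows from Lemma~\ref{lem:graph}:
every weight there is parallel to $L$ or to $L'$, and no three are parallel. Let
$w\in\ell^*$ be a primitive vector spanning $L$. The components of $M^w$ through these
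four points are $4$-dimensional, so each contains at least three fixed points, all
lying on $L$. Hence they coincide.

It follows that the values of the weights on $\xi_0$ are the same at all four points.
By Lemma~\ref{lem:order}, applied at $p_1$ and at $p_3$, the two nonzero values are
$\langle\psi(p_0),\xi_0\rangle<0$ and $\langle\psi(p_4),\xi_0\rangle>0$. Since $p_0$
and $p_4$ are the only fixed points off $L$, each of the four points is joined to $p_0$
and to $p_4$ by edges of degree $1$. This accounts for all the edges at $p_0$ and
$p_4$, so \eqref{eq:ABBV} gives
\[
d=\int_Mh_{p_1}h_{p_2}h_{p_2'}h_{p_3}=1+1 .
\]
At $p\in\{p_2,p_2'\}$ there remain a negative weight $w_p^-$ and a positive weight
$w_p^+$, both parallel to $L$. By \eqref{eq:ABBV} again,
\[
2=\int_Mh_{p_0}h_{p_1}h_{p_3}h_{p_4}
=\sum_{p\in\{p_2,p_2'\}}\frac{\psi(p_1)-\psi(p)}{w_p^-}\cdot
\frac{\psi(p_3)-\psi(p)}{w_p^+}.
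\]
As $p_1$ is the lowest fixed point on $L$, the first quotient is at least $1$, with
equality only if the edge of $w_p^-$ ends at $p_1$ and has degree $1$. The same holds
for the second quotient and $p_3$. So all four quotients equal $1$. We have now found
all twelve edges, each of degree $1$, and we may take
$(q_0,\ldots,q_5)=(p_0,p_1,p_2,p_4,p_3,p_2')$.
\end{proof}

\section{Examples}\label{sec:examples}

We recall the three spaces named in the Main Theorem; see \cite[Section 5]{GLS} and
\cite{PZ} for their construction. About $V$ and $W$ we shall use only that they satisfy
the hypotheses of the Main Theorem and have index $2$ and $3$. Their coordinates are
given for comparison with \cite{GLS}.

\subsection{Index 2: the Fano--Mukai fourfold $V$}

This is a general hyperplane section of the $5$-dimensional adjoint variety of $G_2$,
acted on by the maximal torus that preserves it. In the basis $x,y$ of \cite{GLS}, its
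weights are given by \eqref{eq:weights} and the first row of Table~\ref{tab:cases},
with
\[
P_0=-P_3=-x-2y,\qquad P_1=-P_4=x-y,\qquad P_2=-P_5=2x+y .
\]

\subsection{Index 3: the quintic del Pezzo fourfold $W$}

This is a smooth linear section of codimension $2$ of $Gr(2,5)$, with the effective
action of a maximal torus of its automorphism group. In the basis $\alpha,\beta$ of
\cite{GLS}, its weights are given by \eqref{eq:weights} and the second row of
Table~\ref{tab:cases}, where, up to a translation, $P_0,\ldots,P_5$ are
\[
-3\alpha+2\beta,\quad -2\alpha+2\beta,\quad \beta,\quad 0,\quad
-3\alpha+\beta,\quad -4\alpha+2\beta .
\]

\subsection{Index 4: the Grassmannian $Q$}

Let $T_Q$ be the diagonal torus of $U(4)$ modulo scalars, acting on $Q=Gr(2,4)$. The
space $\ft_Q^*$ is spanned by $x_1,\ldots,x_4$ with $\sum x_j=0$. The fixed points are
the coordinate planes $\C^I$ with $|I|=2$, and the weights at $\C^I$ are $x_j-x_i$ for
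$i\in I$, $j\notin I$. Put $v_I:=\sum_{i\in I}x_i$. Then $v_{12},v_{13},v_{14}$ is a
basis of $\ft_Q^*$, we have $v_{I^c}=-v_I$, and the weights at $\C^I$ are
\begin{equation}\label{eq:Q}
v_J-v_I,\qquad J\ne I,I^c .
\end{equation}

\section{Proof of the Main Theorem}

We first determine the degrees of the edges of $\Gamma$. We then show that the weights
determine the cohomology, and finally compare $M$ with the examples.

\subsection{Classification of the isotropy data}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Label the fixed points as in Proposition~\ref{prop:octahedron}, and let $a_i$ be the
degree of the edge $q_{i-1}q_{i+1}$. Then the weights are given by \eqref{eq:weights}.
Put
\[
D_i:=a_{i-1}a_{i+1},\qquad U_i:=\frac{P_i-P_{i+3}}d,\qquad
S:=U_0+U_2+U_4,\qquad A:=\sum_{i\in\Z_6}a_i .
\]
Clearly $U_{i+3}=-U_i$. The product of the four classes $h_{q_j}$ with $j\ne i,i+3$
takes the value $D_i\Lambda_{q_i}$ at $q_i$. Hence \eqref{eq:ABBV} and
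\eqref{eq:centre} give, respectively,
\begin{equation}\label{eq:D}
d=D_i+D_{i+3}\qquad\text{and}\qquad P_i=D_iU_i .
\end{equation}
As the $P_i$ are not collinear, $U_0,U_2,U_4$ span $\ft^*$.

Write $c_1=k[\omega]$ with $k\in\Z$. Then $c_1^T=ku+b$ for some $b\in\ft^*$, so the sum
of the weights at $q_i$ is $b-kP_i$. By \eqref{eq:weights} and \eqref{eq:D}, this says
\[
b=P_{i+1}+P_{i-1}+a_{i+3}(U_{i+2}+U_{i-2})+\bigl((k-2)D_i-a_{i+1}-a_{i-1}\bigr)U_i .
\]
Using $P_{i+3}=-D_{i+3}U_i$ and $U_i+U_{i+2}+U_{i-2}=(-1)^iS$, we rewrite it as
\begin{equation}\label{eq:sum}
b=(P_{i+1}+P_{i+3}+P_{i+5})+(-1)^ia_{i+3}\,S+E_iU_i,
\end{equation}
where
\[
E_i:=(k-2)D_i+D_{i+3}-(a_{i+1}+a_{i+3}+a_{i+5}).
\]
For $i$ even, subtract equation \eqref{eq:sum} for $i+3$ from the one for $i$. Since
$(P_0+P_2+P_4)-(P_1+P_3+P_5)=dS$ and $E_i+E_{i+3}=(k-1)d-A$, we get
\[
\bigl((k-1)d-A\bigr)\,U_i=(d-a_i-a_{i+3})\,S,\qquad i=0,2,4 .
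\]
The vectors $U_0,U_2,U_4$ are not all multiples of $S$. Therefore
\begin{equation}\label{eq:key}
A=(k-1)d\qquad\text{and}\qquad(d-a_i-a_{i+3})\,S=0\quad\text{for }i=0,2,4 .
\end{equation}
On the other hand, by \eqref{eq:D},
\begin{equation}\label{eq:ineq}
d=a_ia_{i+2}+a_{i+3}a_{i+5}\ \ge\ a_i+a_{i+3},\qquad i=0,2,4 .
\end{equation}
Adding these inequalities gives $3d\ge A>0$. Hence $2\le k\le4$, and $k_0=k$.

\smallskip
$\bullet$ $k_0=4$. Equality holds throughout \eqref{eq:ineq}, so every $a_i$ is $1$ and
$d=2$.

\smallskip
In the other two cases one of the inequalities \eqref{eq:ineq} is strict, so $S=0$ by
\eqref{eq:key}. Then any two of $U_0,U_2,U_4$ are linearly independent, while
\eqref{eq:sum} shows that $E_iU_i$ depends only on the parity of $i$. Thus $E_i=0$ for
all $i$.

\smallskip
$\bullet$ $k_0=2$. The equations $E_i=0$ read
$a_{i+2}a_{i+4}=a_{i+1}+a_{i+3}+a_{i+5}$. The right side depends only on the parity of
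$i$, so $a_0=a_2=a_4$ and $a_1=a_3=a_5$. Then $a_0^2=3a_1$ and $a_1^2=3a_0$, so every
$a_i$ is $3$ and $d=18$.

\smallskip
$\bullet$ $k_0=3$. The equations $E_i=0$ say that the triples $(a_0,a_2,a_4)$ and
$(a_1,a_3,a_5)$ both have sum $d$. Consequently
\[
\sum_{i\in\Z_6}(a_{i-1}-1)(a_{i+1}-1)=3d-2A+6=6-d .
\]
If every term on the left vanished, then $d=6$ and both triples would be permutations
of $(1,1,4)$. Each $D_i$ would be $1$ or $4$, contradicting $D_i+D_{i+3}=6$. So some
term is positive. Then $d\le5$, and one triple has two entries larger than $1$, so its
sum $d$ is at least $5$. Hence $d=5$ and, after a cyclic shift of the labels,
$(a_0,a_2,a_4)=(1,2,2)$. Finally $a_1a_5=d-a_2a_4=1$, so $(a_1,a_3,a_5)=(1,3,1)$.
\end{proof}

\subsection{The cohomology ring and the Chern classes}

\begin{proposition}\label{prop:cohomology}
Let $M$ and $M'$ satisfy the hypotheses of the Main Theorem for the same torus $T$. A
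bijection $M^T\to M'^T$ that preserves the weights induces an isomorphism of
$R$-algebras $H_T^*(M;\Z)\simeq H_T^*(M';\Z)$ and a ring isomorphism
$H^*(M;\Z)\simeq H^*(M';\Z)$. These preserve the equivariant and the ordinary Chern
classes.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:kirwan} and the description of $c_j^T(p)$, it suffices to show
that the weights determine the restrictions to $M^T$ of some basis of Kirwan classes.
The weights do determine the points $\psi(p)$. Indeed, since $c_1^T=k_0u+b$, their sums
give the differences $\psi(q)-\psi(p)$ up to the factor $k_0$. This factor is fixed by
Lemma~\ref{lem:order}, and the origin by \eqref{eq:ABBV} and \eqref{eq:centre}.

We first choose $\xi$, in terms of these data only, so that $\gamma_{p_2}$ can be taken
to vanish at $p_2'$. If two fixed points lie at the origin, any generic $\xi$ will do,
as $\varphi(p_2)=\varphi(p_2')$. Otherwise the lines through the origin divide the six
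fixed points into sets of size $2$ or $4$, so one such line $L$ has $n(L)=2$. By
Lemma~\ref{lem:lines}, there are two fixed points on either side of $L$, and the two on
$L$ have no weight parallel to $L$. Let $\xi_0\ne0$ annihilate $L$, and take generic
vectors $\xi,\xi'$ close to $\xi_0$ on opposite sides of $\R\xi_0$. Name the fixed
points using $\xi$, so that $p_2$ and $p_2'$ lie on $L$. Passing to $\xi'$ does not
change the negative weights at $p_2$, and puts $p_0,p_1,p_2'$ below $p_2$. So a Kirwan
class at $p_2$ for $\xi'$ is also one for $\xi$, and it vanishes at $p_2'$.

With this choice, each $\gamma_p$ vanishes at all $q\ne p$ with
$\lambda_q\le\lambda_p$. We know that $\gamma_{p_0}=1$ and $\gamma_{p_1}=h_{p_0}$. Let
$\lambda_p\ge2$, and let $B$ be the set of the $4-\lambda_p$ fixed points $q$ with
$\lambda_q>\lambda_p$; their images under $\psi$ are distinct. For $q\in B$, the class
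$\gamma_p\prod_{s\in B\setminus\{q\}}h_s$ has degree $6$, so its integral is zero. It
vanishes at all fixed points other than $p$ and $q$, so \eqref{eq:ABBV} gives
\[
\gamma_p(q)=-\frac{\Lambda_p^-\Lambda_q}{\Lambda_p}
\prod_{s\in B\setminus\{q\}}\frac{\psi(s)-\psi(p)}{\psi(s)-\psi(q)} .
\]
This determines all the remaining restrictions.
\end{proof}

\subsection{Comparison with the examples}

\begin{proof}[Proof of the Main Theorem]
Theorem~\ref{thm:weights} gives $k_0\in\{2,3,4\}$. By
Proposition~\ref{prop:cohomology}, it remains to match the isotropy data.

Let $k_0=2$ or $3$, and apply Theorem~\ref{thm:weights} both to $M$ and to $V$ or $W$,
respectively. For both manifolds $U_0,U_2$ is a basis, and the weights are the same
linear combinations of $U_0$ and $U_2$. The linear isomorphism matching the two bases
therefore matches the weights. Since the weights generate the weight lattices, it comes
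from an isomorphism of the tori.

Let $k_0=4$. Then $P_{i+3}=-P_i$, and the weights at $q_i$ are $P_j-P_i$ for
$j\ne i,i+3$. By \eqref{eq:Q}, the linear map $\ft_Q^*\to\ft^*$ sending
$v_{12},v_{13},v_{14}$ to $P_0,P_1,P_2$ carries the isotropy data of $Q$ to those of
$M$. It thus maps the weight lattice of $T_Q$ onto $\ell^*$, and so is dual to an
embedding $T\hookrightarrow T_Q$. Every component of $Q^T$ contains a $T_Q$-fixed
point, and no weight of $Q$ restricts to zero, so $Q^T=Q^{T_Q}$. Hence $Q$, with this
action of $T$, satisfies the hypotheses of the Main Theorem and has the isotropy data
of $M$.
\end{proof}

\end{document}
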